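# Nonlinear stability of mini-gap solitons and their relaxation to breathers in two-dimensional lattices with periodically modulated coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitons in the mini-gaps of two-dimensional (2D) Kerr lattices with periodically modulated coupling have been found numerically to be linearly stable. We prove nonlinear stability, for all propagation distances, in three deeply modulated superlattices. A perturbed soliton stays close to its orbit and splits into an exact two-frequency breather and a free wave. For the fundamental soliton of a dimerized lattice, this holds at every frequency in the limiting gap and for all small perturbations in $\ell^q$, $q<6/5$. For two- and four-soliton complexes, and for the other two lattices, it holds for perturbations that keep the mirror symmetry of the mode. At arbitrary modulation depth and period, we prove that exact breathers bifurcate from every real nondegenerate gap soliton of nonnegative frequency.

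> An ordinary lattice soliton is stable when it minimizes the energy at fixed power. A soliton in a finite bandgap cannot do so, because linear waves exist on both sides of its frequency. Conservation laws therefore do not prevent a slow growth of perturbations, which neither eigenvalue computations nor finite simulations would detect.
>
> Here we show that diffraction removes the perturbation before such growth can occur, even though the nonlinearity is only cubic. An undamped internal vibration may remain, and it makes the final state a breather.

## I. INTRODUCTION

Periodic modulation of the coupling in a waveguide array opens *mini-gaps* in its spectrum. Gligorić, Maluckov, Hadžievski and Malomed [1] studied these gaps in the 2D discrete nonlinear Schrödinger (DNLS) equation. They computed single-, two- and four-peak solitons, found windows of linear stability, and observed robust breathers in simulations.

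Rigorous work on such modes has mostly concerned existence [2–4] and linear stability at weak coupling [5]. A recent study of a 2D gapped lattice is Ref. [6]. For weakly coupled oscillators, nonlinear stability is known over exponentially long times [7].

The closest results on asymptotic stability in DNLS-type lattices are one-dimensional and need a high-power nonlinearity. They cover small solitons trapped by a potential [8] and, near the anticontinuum limit, Klein–Gordon breathers (Bambusi [9]) and DNLS solitons (Maeda and Yoneda [10]). Two-frequency DNLS breathers were constructed in Ref. [11]. Cuccagna [12] showed that an internal mode can prevent asymptotic stability, and Maeda [13] proved asymptotic stability of small trapped breathers. These stability theorems do not concern a finite gap of a periodic lattice. For continuous gap solitons, nonlinear stability is known in some Dirac models, for example at small amplitude or through integrability [14].

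Our main result, Theorem 2, treats a finite gap, two dimensions, finite amplitude and a cubic nonlinearity at every site. We know of no earlier proof of stability for all distances in this setting.

Three ideas are borrowed. One is the modulation method [15]. Another is that, at weak coupling, the excited sites act on radiation as a vacancy [9,10]. The third is the use of sharp $\ell^p$ decay [16] in place of the usual Strichartz estimates [17], which do not suffice for the cubic term. The main additional step is an estimate for a vacancy in a 2D band (Lemma 2).

Section II introduces the model and derives the linear estimates. Subsection III.A constructs breathers at arbitrary modulation. Subsection III.B proves the stability theorem, and subsection III.C treats symmetry-breaking perturbations. Section IV concludes the paper.

## II. THE MODEL

### A. Basic equations

The equation of Ref. [1], with the dot denoting $d/dz$, is

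$$i\dot\psi_{m,n}+C_m(\psi_{m+1,n}+\psi_{m-1,n})+K_n(\psi_{m,n+1}+\psi_{m,n-1})+|\psi_{m,n}|^2\psi_{m,n}=0,\tag{1}$$

where $C_m=1+\Delta_1\cos Q_am$ and $K_n=1+\Delta_2\cos Q_bn$. We work with the more general equation

$$i\dot\phi=H\phi-g|\phi|^2\phi,\tag{2}$$

$$(H\phi)_{m,n}=-a_m\phi_{m+1,n}-a_{m-1}\phi_{m-1,n}-b_n\phi_{m,n+1}-b_{n-1}\phi_{m,n-1},$$

with positive periodic $a_m$, $b_n$ and $g_{m,n}$. For positive periodic $C_m,K_n$, the substitution $\psi=\sqrt{C_mK_n}\,\phi$ turns Eq. (1) into Eq. (2), with

$$a_m=\sqrt{C_mC_{m+1}},\qquad b_n=\sqrt{K_nK_{n+1}},\qquad g_{m,n}=C_mK_n.$$

The power $\|\phi\|_2^2$ is conserved, so solutions in $\ell^2$ are global.

Fix $\beta>0$ with $\beta\notin\{1/4,1/2,1\}$. We consider three superlattices, each made of cells joined by weak bonds of order $\varepsilon$.

* **Dimer lattice.** Here $(a_0,a_1)=(1,\varepsilon)$ with period 2, $b_n=\beta\varepsilon$ and $g=1$. The central cell is $\{0,1\}\times\{0\}$.
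* **Plaquette lattice.** Here $(a_0,a_1)=(1,\varepsilon)$ and $(b_0,b_1)=(1,\beta\varepsilon)$, both with period 2, and $g=1$. The central cell is $\{0,1\}^2$.
* **Trimer lattice.** This is Eq. (1) itself, with $Q_a=2\pi/3$, $Q_b=\pi$ and
$$\Delta_1=\frac{2-4\varepsilon^2}{1+4\varepsilon^2},\qquad \Delta_2=\sqrt{1-\beta^2C_1^2}.$$
After constant rescalings of $z$ and $\phi$, we have $(a_{-1},a_0,a_1)=(2^{-1/2},2^{-1/2},\varepsilon)$ and $b_n=\beta\varepsilon$. The coefficient $g\le1$ is analytic in $\varepsilon$, with $g_{0,0}=1$ and $g_{\pm1,0}=2\varepsilon^2$. The central cell is $\{-1,0,1\}\times\{0\}$.

Cells are labeled by $x\in\mathbb Z^2$, and $\phi_x$ is the vector of amplitudes in cell $x$. We put $|x|=|x_1|+|x_2|$ and $\langle x\rangle=1+|x|$. Constants implied by $\lesssim$ do not depend on small $\varepsilon$ or on the propagation distance.

### B. The linear spectrum

In these three lattices, $H$ is the sum of two one-dimensional operators. At $\varepsilon=0$, each has simple cell eigenvalues with real unit eigenvectors $v$.

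For small $\varepsilon$, the corresponding Bloch projections $\Pi(k)$ are analytic for $|\mathrm{Im}\,k|\le3$. So are the Bloch vectors
$$\Pi(k)v/\langle v,\Pi(k)v\rangle^{1/2}=v+O(\varepsilon).$$
The eigenvalues are even in $k$. A weak bond of strength $\varepsilon$ shifts them by $-2\varepsilon v_{\rm first}v_{\rm last}\cos k+O(\varepsilon^2)$.

Products of these Bloch vectors define a unitary convolution operator $W$. In the basis of cell eigenvectors,

$$|(W-1)_{x,y}|\lesssim\varepsilon e^{-3|x-y|},\qquad W^*HW=\bigoplus_j\,(e_j+\varepsilon\Lambda^{(j)}).\tag{3}$$

Each $\Lambda^{(j)}$ is a scalar convolution with a symbol of the form

$$\Lambda(k)=\Lambda_1(k_1)+\Lambda_2(k_2),\qquad \Lambda_i(k)=t_i\cos k+O(\varepsilon).\tag{4}$$

The $\Lambda_i$ are even, and the error bound also holds for each derivative. The constants are as follows.

| Lattice | Levels $e_j$ | $\lvert t_1\rvert$ | $\lvert t_2\rvert$ |
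|---|---|---|---|
| dimer | $-1,1$ | $1$ | $2\beta$ |
| plaquette | $-2,0,0,2$ | $1$ | $\beta$ |
| trimer | $-1,0,1$ | $\frac12,1,\frac12$ | $2\beta$ |

The spectrum thus consists of narrow bands around the levels, separated by mini-gaps. Each symbol has exactly four critical points, $\kappa\in\{0,\pi\}^2$. Our choice of $\beta$ gives $|t_1|\ne|t_2|$, so the four values $E_\kappa=\Lambda(\kappa)$ are uniformly separated.

### C. Decay of linear waves

We fix exponents
$$10/9\le q<s<6/5$$
and use the slow variable $\tau=\varepsilon z$. Norms $L^p$ refer to $\tau$ and norms $\ell^r$ to $x$. Let $G_x(\tau)$ be the convolution kernel of $e^{-i\tau\Lambda}$.

**Lemma 1.** *For a sequence $u$ and a scalar function $f$,*

$$\|e^{-i\tau\Lambda}u\|_{L^3\ell^{10/3}}+\sup_x\|(e^{-i\tau\Lambda}u)_x\|_{L^s}\lesssim\|u\|_q,\tag{5}$$

$$\Big\|\int_0^\tau G(\tau-\tau')f(\tau')\,d\tau'\Big\|_{L^3\ell^{10/3}\cap L^\infty\ell^2}\lesssim\|f\|_{L^s}.\tag{6}$$

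*Proof.* The kernel is a product of two factors
$$J_m(\tau)=\frac1{2\pi}\int_{-\pi}^{\pi} e^{imk-i\tau\Lambda_i(k)}dk.$$
Let $\tau\ge1$, $v_*=\max|\Lambda_i'|$ and $D=\big||m|-v_*\tau\big|$. The function $\Lambda_i''$ has two simple zeros, at which $\Lambda_i'=\pm v_*$. Hence $|\Lambda_i''|^2\gtrsim v_*-|\Lambda_i'|$.

We apply van der Corput's lemma [18]. The set where $|m-\tau\Lambda_i'|>D/2$ contributes $O(1/D)$. Its complement is empty if $|m|>v_*\tau$. Otherwise $\tau|\Lambda_i''|\gtrsim(\tau D)^{1/2}$ on the complement, which therefore contributes $O((\tau D)^{-1/4})$. For $D\le\tau^{1/3}$ we use instead the uniform bound $O(\tau^{-1/3})$. Altogether,

$$|J_m|\lesssim\langle\tau\rangle^{-1/4}\langle D\rangle^{-1/4},\qquad\text{and}\qquad |J_m|\lesssim\langle D\rangle^{-1}\ \text{ for }|m|>v_*\tau.$$

Integration by parts extends these bounds to $\tau\le1$.

Summation over $m$ gives $\|J(\tau)\|_4^4\lesssim\langle\tau\rangle^{-1}\ln(2+\tau)$. The Cauchy–Schwarz inequality in $\tau$ gives $\sup_m\|J_m\|_{L^{2p}}\lesssim1$ for $p>1$. Therefore

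$$\|G\|_{L^p\ell^4}\lesssim1\quad(p>2),\qquad \sup_x\|G_x\|_{L^p}\lesssim1\quad(p>1).\tag{7}$$

For $p>2$, convolution with $G_0\in L^{p/2}(\mathbb R)$ maps $L^{p'}$ to $L^p$. By the $TT^*$ argument, $u\mapsto(e^{-i\tau\Lambda}u)_x$ maps $\ell^2$ to $L^p$. By duality, the operator in (6) maps $L^{s_0}$ to $L^\infty\ell^2$ for $1\le s_0<2$.

For $\theta\in(2/3,4/5]$, interpolation between $L^{3\theta}\ell^4$, with weight $\theta$, and $L^\infty\ell^2$ gives $L^3\ell^r$, where $1/r=1/2-\theta/4\ge3/10$. Choosing $(1+\theta)/2=1/q$ bounds the first term in (5). The second term follows by interpolating $\ell^1\to L^{s/q}$ with $\ell^2\to L^{2s/q}$.

For (6), choose $\theta$ in the same range with $(1+\theta)/2<1/s$. Then $1/s=\theta+(1-\theta)/s_0$ for some $s_0\in[1,2)$. Now interpolate $L^1\to L^{3\theta}\ell^4$ with $L^{s_0}\to L^\infty\ell^2$. ∎

At a fixed site, $G_x$ decays only as $1/\tau$, which is not integrable. Estimate (9) below shows that control of the amplitude in the excited cells removes this divergence.

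Let $\mathcal G$ be the group generated by none, one or both of the reflections $x_i\to-1-x_i$. Let $Z$ be the orbit of the origin under $\mathcal G$.

**Lemma 2.** *Suppose $i\partial_\tau u=\Lambda u+f+h$ on $[0,T]$, where $u,f,h$ have the same definite parities under $\mathcal G$. Put $d=\|u(0)\|_q+\|h\|_{L^1\ell^q}$. Then*

$$\|u\|_{L^\infty\ell^2}+\|u\|_{L^3\ell^{10/3}}\lesssim d+\sum_x\|f_x\|_{L^s},\tag{8}$$

$$\sum_xe^{-|x|}\|u_x\|_{L^s}\lesssim d+\|u_0\|_{L^s}+\sum_{x\notin Z}e^{|x|}\|f_x\|_{L^s},\tag{9}$$

$$\sum_xe^{-|x|}\|u_x\|_{L^s}\lesssim d+\ln(2+T)\sum_xe^{|x|}\|f_x\|_{L^s}.\tag{10}$$

*Proof.* Duhamel's formula and Lemma 1 give (8). They also show that the solution with $f=0$ satisfies $\sup_x\|u_x\|_{L^s}\lesssim d$. Subtracting that solution, we may assume $u(0)=0$ and $h=0$.

*Step 1: the kernel at large distances.* Put $G_{xy}=\sum_{\gamma\in\mathcal G}\pm G_{x-\gamma y}$, with signs given by the parities. Stationary phase in each factor $J_m$ gives, for some fixed $N$,

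$$G_{xy}(\tau)=\mathbf 1_{\tau\ge1}\sum_\kappa c_\kappa e^{i\kappa\cdot(x-y)}\frac{e^{-i\tau E_\kappa}}{\tau}+r_{xy}(\tau),\qquad |r_{xy}|\lesssim\frac{\langle x\rangle^N\langle y\rangle^N}{\langle\tau\rangle^2}.\tag{11}$$

Each reflection contributes a factor $1\pm e^{i\kappa_i}\in\{0,2\}$ to $c_\kappa$. So each $c_\kappa$ either vanishes identically or is bounded away from zero. Estimate (10) follows from (11) and Young's inequality.

*Step 2: elimination of the source on $Z$.* Extend $f$ by zero beyond $T$, and put $\hat u(E)=\int_0^\infty e^{iE\tau}u\,d\tau$ for $\mathrm{Im}\,E>0$. Then $\hat u_x=-i\sum_y\hat G_{xy}\hat f_y$, where $y$ runs over representatives of the orbits and $0$ represents $Z$. We have

$$\hat G_{00}(E)=\frac{i}{(2\pi)^2}\int\frac{\prod(1\pm\cos k_i)}{E-\Lambda(k)}\,d^2k,\tag{12}$$

with one factor for each generating reflection. This function has positive real part, so we can eliminate $\hat f_0$:

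$$\hat u_x=\Gamma_x\hat u_0-i\sum_{y\ne0}D_{xy}\hat f_y,\qquad \Gamma_x=\frac{\hat G_{x0}}{\hat G_{00}},\quad D_{xy}=\hat G_{xy}-\frac{\hat G_{x0}\hat G_{0y}}{\hat G_{00}}.\tag{13}$$

*Step 3: bounds on the multipliers.* Call a function *tame* on a part of the line $\mathrm{Im}\,E=\nu$ if its supremum and total variation there are $\lesssim$ a fixed power of $\langle x\rangle\langle y\rangle$, uniformly in small $\nu>0$. Sums and products of tame functions are tame. We claim that $\Gamma_x$ and $D_{xy}$ are tame on the whole line.

For large $|\mathrm{Re}\,E|$, the function $E\hat G_{xy}$ is bounded, with derivative $O(|E|^{-2})$, and $|E\hat G_{00}|\ge1/2$. This proves the claim there.

On bounded intervals $\hat r_{xy}$ is tame, because $r_{xy}\in L^1$ and $\tau r_{xy}\in L^2$. The other terms of $\hat G_{xy}$ are multiples of $I(E-E_\kappa)$, where

$$I(E)=\int_1^\infty e^{iE\tau}\frac{d\tau}\tau,\qquad I'(E)=-\frac{e^{iE}}E,\qquad I(E)=-\ln|E|+O(1)\ \text{ as }E\to0.$$

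Take a small fixed interval around a value $E_\kappa$ with $c_\kappa\neq0$, and put $\varrho=|E-E_\kappa|$. On this interval $|\hat G_{00}|\gtrsim|\ln\varrho|$, so
$$|(1/\hat G_{00})'|\lesssim(\varrho\ln^2\varrho)^{-1}+1+|\hat r_{00}'|.$$
The integral of the right side is bounded uniformly in $\nu$. Thus $1/\hat G_{00}$ is tame. The function $A_{xy}=\hat G_{xy}-e^{i\kappa\cdot(x-y)}\hat G_{00}$ is also tame, since the logarithm cancels in it. The claim on this interval follows from the identities

$$\Gamma_x=e^{i\kappa\cdot x}+\frac{A_{x0}}{\hat G_{00}},\qquad D_{xy}=A_{xy}-e^{i\kappa\cdot x}A_{0y}-e^{-i\kappa\cdot y}A_{x0}-\frac{A_{x0}A_{0y}}{\hat G_{00}}.$$

On the remaining bounded intervals $\hat G_{xy}$ is itself tame, and we need only a lower bound for $|\hat G_{00}|$. By (11) and dominated convergence, $\hat G_{00}$ is jointly continuous in $(E,\varepsilon)$ there, up to $\nu=\varepsilon=0$.

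Its limit has no zeros. Inside the band, its real part is $\pi$ times the weighted density of states in (12). This is positive, because each level curve has a regular point of positive weight. Outside the band and at its edges, the integrand in (12) has one sign. Compactness now gives the lower bound and proves the claim.

*Step 4: conclusion.* A bounded function of bounded variation is a Fourier multiplier on $L^s(\mathbb R)$ for $1<s<\infty$. Its norm is at most a constant times the sum of its supremum and its variation [19].

The multipliers in (13) are bounded and analytic for $\mathrm{Im}\,E\ge\nu$, and hence causal. To compute $u_x$ on $[0,T]$ we may therefore replace $u_0$ by $u_0\mathbf 1_{[0,T]}$. Apply the multiplier bound to $e^{-\nu\tau}u_x$, let $\nu\to0$, and sum over $x$ with the weight $e^{-|x|}$. This gives (9). ∎

## III. LOCALIZED MODES

We look for solutions $\phi=e^{-i\mu z}u(-\Omega z)$, where $u(\theta)=\sum_lu_le^{il\theta}$ and the $u_l$ are real lattice sequences. Equation (2) becomes

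$$(H-\mu-l\Omega)u_l=(g|u|^2u)_l.\tag{14}$$

A solution $u=U\ne0$ independent of $\theta$ is a *soliton*. A solution with at least two nonzero harmonics is a *breather*.

Put $V=gU^2$, $L_-=H-\mu-V$ and $L_+=H-\mu-3V$. The linearization of (14) at $U$ acts as $L_+$ on the zeroth harmonic. On the pair $(u_l,u_{-l})$ it acts as $\mathcal L(l\Omega)$, where

$$\mathcal L(\omega)=\begin{pmatrix}H-\mu-\omega-2V&-V\\-V&H-\mu+\omega-2V\end{pmatrix}.$$

### A. Breathers at arbitrary modulation

The first result shows why breathers must be allowed as final states. It needs no small parameter. In particular, it applies to the mini-gap around $\mu=4$ studied in Ref. [1], where $Q_a=Q_b=\pi/3$ and $\Delta_1=\Delta_2=1/2$.

**Theorem 1.** *Let $a,b,g$ be any positive periodic coefficients. Let $U\in\ell^2$ be a real soliton with $\mu\ge0$ outside the spectrum of $H$, and suppose $\ker L_+=\{0\}$. Then there are exact breathers, with the same $\mu$ and with $\Omega>\mu+\|H\|$, for which $\sup_\theta\|u(\theta)-U\|_2$ is arbitrarily small.*

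*Proof.* Put $E_0=\|H\|$. By the Perron–Frobenius theorem, $H\chi=-E_0\chi$ has a positive periodic solution. For finitely supported $f$, the form $\langle(H+E_0)\chi f,\chi f\rangle$ is a sum over bonds of squared differences of $f$, with bounded positive weights.

Take $f=\max\{0,1-\ln(1+|m|+|n|)/\ln R\}$. As $R\to\infty$, this form is $O(1/\ln R)$, while $\langle V\chi f,\chi f\rangle$ stays bounded away from zero. Thus $H+E_0-\frac32V$ has negative spectrum. This is the familiar weak binding in two dimensions [20].

For $\omega>\mu+E_0$, the operator $B=\mu+\omega-H$ is strictly positive. Hence $\mathcal L(\omega)$ is congruent, continuously in $\omega$, to the direct sum of $-(B+2V)$ and
$$S(\omega)=H-\mu+\omega-2V+V(B+2V)^{-1}V\ \le\ H-\mu+\omega-\tfrac32V.$$

The essential spectrum of $S(\omega)$ is strictly positive, so it has a finite number $n(\omega)$ of negative eigenvalues. By the preceding argument, $n(\omega)\ge1$ for $\omega$ close to $\mu+E_0$. For large $\omega$, $S(\omega)$ is strictly positive. By the analytic Fredholm theorem, it is invertible outside a discrete set.

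Choose $\Omega_1>\mu+E_0$ so that $n(\Omega_1)\ge1$ and all $S(l\Omega_1)$, $l\ge1$, are invertible. Choose $\Omega_2$ large. Equation (14) is the critical-point equation of the smooth functional
$$\frac12\sum_l\langle(H-\mu-l\Omega)u_l,u_l\rangle-\frac1{8\pi}\int_0^{2\pi}\sum_{m,n}g|u|^4\,d\theta$$
on the Hilbert space defined by $\sum_l\langle l\rangle\|u_l\|_2^2<\infty$.

Its Hessian at $U$ is $L_+\oplus\bigoplus_{l\ge1}\langle l\rangle^{-1}\mathcal L(l\Omega)$. On $[\Omega_1,\Omega_2]$ the blocks with large $l$ are uniformly invertible. The Hessian is therefore Fredholm, and it is invertible at both ends. Its spectral flow is $\sum_{l\ge1}n(l\Omega_1)\ge1$.

We now use the theorem of Fitzpatrick, Pejsachowicz and Recht [21]. It states that, for a $C^2$ family of functionals whose Hessians along a trivial branch are Fredholm and invertible at the ends, nonzero spectral flow forces a bifurcation of critical points.

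This gives solutions $u\ne U$ converging to $U$. They depend on $\theta$, because $L_+$ is invertible. By (14) and the embedding $H^{1/2}\subset L^6$ on the circle, they converge in $H^1$, and hence uniformly in $\theta$. ∎

### B. Soliton families in the mini-gaps

#### 1. Fundamental solitons and complexes

We return to the three superlattices. In each of the following cases, $\mathcal X\subset\ell^2$ is an invariant subspace and $Z$ is the set of excited cells.

| Mode | Space $\mathcal X$ | $Z$ | Frequency $\mu_0$ |
|---|---|---|---|
| dimer soliton | all of $\ell^2$ | $\{0\}$ | $(-1,1)$ |
| two or four dimer solitons | fixed parity under one or both of $m\to-1-m$, $n\to-1-n$ | mirror images of cell $0$ | $(-1,1)$ |
| plaquette soliton | odd under $n\to1-n$ | $\{0\}$ | $(0,2)\setminus\{2\sqrt6-4\}$ |
| trimer soliton | even under $m\to-m$ | $\{0\}$ | $(0,1)$ |

The parities of the complexes may be chosen freely, so both in-phase and out-of-phase complexes are included.

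In each case, the elements of $\mathcal X$ supported on $Z$ form a space $\mathcal X_Z\cong\mathbb C^2$. As coordinates we use $(\phi_{0,0},\phi_{1,0})$, or $(\phi_{0,0},\sqrt2\phi_{1,0})$ for the trimer. At $\varepsilon=0$ this space contains the soliton

$$U^0=\begin{cases}\sqrt{1-\mu}\,(1,-1)&\text{(dimer)},\\ \sqrt{2-\mu}\,(1,-1)&\text{(plaquette)},\\ \sqrt{1/\mu-\mu}\,(1,-1/\mu)&\text{(trimer)}.\end{cases}$$

**Theorem 2.** *Fix one of these cases, a frequency $\mu_0$ in the listed set, and $q\in[10/9,6/5)$. There are positive constants $\rho,\varepsilon_0,c,C$ such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(i) There is a real-analytic family of exponentially localized states*
$$\Psi(p)=e^{i\vartheta}\Phi(\mu,\zeta)\in\mathcal X,\qquad p=(\vartheta,\mu,\zeta)\in\mathbb R^2\times\mathbb C,\quad |\mu-\mu_0|,\,|\zeta|\le2\rho.$$
*They solve Eq. (2) when*

$$\dot\vartheta=-\mu,\qquad\dot\mu=0,\qquad\dot\zeta=-i\Omega(\mu,|\zeta|^2)\,\zeta.\tag{15}$$

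*For $\zeta=0$ they are mini-gap solitons, $\Phi=U^0+O(\varepsilon)$. For $\zeta\ne0$ they are breathers.*

*(ii) Suppose $\phi(0)\in\mathcal X$ and $\delta=\|\phi(0)-\Psi(p_*)\|_q\le c\sqrt\varepsilon$, where $|\mu_*-\mu_0|,|\zeta_*|\le\rho$. Then there is a path $p(z)$ such that, for all $z\ge0$,*

$$\|\phi(z)-\Psi(p(z))\|_2+|\mu(z)-\mu_*|+\big||\zeta(z)|-|\zeta_*|\big|\le C\delta.\tag{16}$$

*As $z\to\infty$, both $\mu(z)$ and $|\zeta(z)|$ converge, and for some $\eta_+\in\ell^2$,*

$$\|\phi(z)-\Psi(p(z))-e^{-izH}\eta_+\|_2\to0.\tag{17}$$

*(iii) In the trimer lattice, if the assumption $\phi(0)\in\mathcal X$ is dropped, (16) still holds for $0\le z\le\exp[c/(\varepsilon+\delta)]$.*

For $\zeta_*=0$, estimate (16) gives $\inf_\vartheta\|\phi(z)-e^{i\vartheta}\Phi(\mu_*,0)\|_2\lesssim\delta$ for all $z\ge0$. This is orbital stability of the soliton.

*Proof of (i).* We continue the solutions from the anticontinuum limit [2,11], using the Crandall–Rabinowitz method [22].

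Let $\varepsilon=0$ and $\mu=\mu_0$. On $\mathcal X_Z$, the operator $L_-$ equals
$$-\begin{pmatrix}1&1\\1&1\end{pmatrix}\quad\text{(dimer, plaquette)},\qquad -\begin{pmatrix}1/\mu&1\\1&\mu\end{pmatrix}\quad\text{(trimer)}.$$
Thus $L_-\le0$, with kernel spanned by $U^0$, and $L_+=L_--2V<0$. The eigenvalues of $L_-L_+$ are $0$ and $\omega^2=\mathrm{tr}(L_-L_+)$. For the dimer, plaquette and trimer, respectively,
$$\omega^2=8-4\mu,\qquad 12-4\mu,\qquad \mu^2+3/\mu^2.$$
In all three cases $\omega>2$.

A null vector $\xi=(\xi_1,\xi_{-1})$ of $\mathcal L(\omega)$ corresponds to $\xi_\pm=\xi_1\pm\xi_{-1}$ satisfying

$$L_+\xi_+=\omega\xi_-,\qquad L_-\xi_-=\omega\xi_+.\tag{18}$$

So, on the excited cells, $\mathcal L(\omega)$ has a one-dimensional kernel, spanned by a real unit vector $\xi$. The operators $\mathcal L(l\omega)$ with $l\ge2$ are invertible there. Moreover,

$$\langle\mathcal L'(\omega)\xi,\xi\rangle=-\langle\xi_+,\xi_-\rangle=-\omega^{-1}\langle L_+\xi_+,\xi_+\rangle>0.\tag{19}$$

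On the other cells, invertibility requires $\mu+l\omega\ne e_j$ for all $l\in\mathbb Z$ and all $j$. Since $\omega>2$, this can fail only for the plaquette, through $\mu-\omega=-2$. That is the excluded value $\mu=2\sqrt6-4$.

Let $Y$ be the space of real sequences in $\mathcal X$ with finite norm $\sup_xe^{4|x|}|u_x|$. Equation (14) defines an analytic map from the space with norm $\sum_l\langle l\rangle\|u_l\|_Y$ to the space with norm $\sum_l\|u_l\|_Y$. Since $L_+$ is invertible, $U^0$ continues to an analytic family of solitons $U(\mu,\varepsilon)$.

Next put $u=U+tw$, impose $\langle(w_1,w_{-1}),\xi\rangle=1$, and divide (14) by $t$. At $t=\varepsilon=0$, $w=\xi$, $\Omega=\omega$, the derivative in $(w,\Omega)$ is invertible. This follows from (19) and the bound $\|\mathcal L(l\omega)^{-1}\|\lesssim1/l$ for $l\ge2$. The implicit function theorem gives $u$ and $\Omega$ as analytic functions of $(t,\mu,\varepsilon)$. By uniqueness, $\Omega$ is even in $t$, and $u(\theta+\pi;-t)=u(\theta;t)$.

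Write $u=\sum_kt^ku^{(k)}$. By induction, $u^{(k)}$ contains only harmonics with $|l|\le k$. Indeed, this is true of the source term at order $k$, and the blocks with $l\ge2$ are invertible. The symmetry just noted also gives $l\equiv k\pmod 2$.

Every term $t^ke^{il\theta}$ that occurs is therefore a monomial in $\zeta=te^{i\theta}$ and $\bar\zeta$. By Cauchy's estimates, the resulting power series $\Phi(\mu,\zeta)$ converges and is jointly analytic in its arguments and in $\varepsilon$. This proves (i). ∎

We record two properties of this family. First, by uniqueness, its limit $\Psi^0$ at $\varepsilon=0$ lies in $\mathcal X_Z$, and analyticity gives

$$|\partial_p^k(\Psi-\Psi^0)_x|\lesssim\varepsilon e^{-4|x|},\qquad k\le2.\tag{20}$$

Second, the four derivatives $\partial_i\Psi^0$ in the real components of $p$ form a real basis of $\mathcal X_Z$ when $\rho$ is small. Indeed, at $\vartheta=\zeta=0$ they are
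$$iU^0,\qquad L_+^{-1}U^0,\qquad \xi_+=\omega L_+^{-1}\xi_-,\qquad i\xi_-,$$
and $U^0,\xi_-$ are independent by (18).

In particular, every input in $\mathcal X_Z$ within a fixed distance of $U^0$ has the form $\Psi^0(p_*)$. It satisfies the hypothesis of (ii) with $\delta=O(\varepsilon)$. Exciting only the cells in $Z$ is therefore enough to create these modes, and the radiated power is $O(\varepsilon^2)$.

#### 2. Stability and relaxation

*Proof of (ii). Step 1: decomposition.* Let $\sigma(\cdot,\cdot)=\mathrm{Im}\langle\cdot,\cdot\rangle$. By the two properties above, the matrix $\sigma(\partial_j\Psi,\partial_i\Psi)$ is uniformly invertible. The implicit function theorem gives a $C^1$ decomposition

$$\phi=\Psi(p(z))+\eta,\qquad\sigma(\eta,\partial_i\Psi)=0\quad(i=1,\dots,4),\tag{21}$$

with $|p(0)-p_*|+\|\eta(0)\|_q\lesssim\delta$. It continues as long as $\|\eta\|_2$ stays small and $p$ stays in its domain.

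Put $\lambda=\sum_xe^{-|x|}|\eta_x|$. Then $\lambda\lesssim\|\eta\|_2$ and $|\eta_x|\le e^{|x|}\lambda$. Equations (20) and (21) give $\sigma(\eta,\partial_i\Psi^0)=O(\varepsilon\lambda)$. Since the $\partial_i\Psi^0$ span $\mathcal X_Z$,

$$|\eta_x|\lesssim\varepsilon\lambda\qquad(x\in Z).\tag{22}$$

The radiation thus nearly vanishes on the excited cells.

*Step 2: motion of the parameters.* Write Eq. (2) as $\dot\phi=X(\phi)$ and Eq. (15) as $\dot p=v(p)$. For the path in (21), put $\alpha=\dot p-v(p)$. We sum over repeated indices.

Part (i) says that $X(\Psi)=v_j\partial_j\Psi$. Hence
$$\dot\eta=X'(\Psi)\eta+R-\alpha_j\partial_j\Psi,\qquad |R_x|\lesssim|\eta_x|^2.$$
Differentiating the same identity gives $X'\partial_i\Psi=v_j\partial_i\partial_j\Psi+(\partial_iv_j)\partial_j\Psi$. Since $X$ is Hamiltonian, this and (21) imply
$$\sigma(X'\eta,\partial_i\Psi)=-\sigma(\eta,X'\partial_i\Psi)=-v_j\,\sigma(\eta,\partial_i\partial_j\Psi).$$
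The $z$-derivative of the constraint in (21) therefore reads
$$\big[\sigma(\partial_j\Psi,\partial_i\Psi)-\sigma(\eta,\partial_i\partial_j\Psi)\big]\alpha_j=\sigma(R,\partial_i\Psi).$$
We bound the right side by (22) on $Z$ and by (20) elsewhere. This gives

$$|\alpha|\lesssim\varepsilon\lambda^2.\tag{23}$$

*Step 3: equation for the radiation.* We have $i\dot\eta=H\eta-g|\eta|^2\eta+F$, where
$$F=-g\big(2|\Psi|^2\eta+\Psi^2\bar\eta+2\Psi|\eta|^2+\bar\Psi\eta^2\big)-i\alpha_j\partial_j\Psi.$$
By (20), (22) and (23),

$$|F_x|\lesssim\varepsilon\lambda\quad(x\in Z),\qquad |F_x|\lesssim\varepsilon(\varepsilon+\lambda)\lambda\,e^{-2|x|}\quad(x\notin Z).\tag{24}$$

By (3), $W^*F$ also satisfies (24), and $W^*\eta$ satisfies (22). Both $W$ and $W^*$ are uniformly bounded in every $\ell^r$ and in the weighted norm defining $\lambda$.

For each band, put $u=e^{ie_jz}(W^*\eta)^{(j)}$. Then $i\partial_\tau u=\Lambda^{(j)}u+f+h$, where $f$ comes from $\varepsilon^{-1}W^*F$ and $h$ from the cubic term. We obtain
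$$|u_0|\lesssim\varepsilon\lambda,\qquad |f_x|\lesssim\lambda\quad(x\in Z),\qquad |f_x|\lesssim(\varepsilon+\lambda)\lambda e^{-2|x|}\quad(x\notin Z).$$
Since $3q\ge10/3$, we also have $\|h\|_q\lesssim\varepsilon^{-1}\|\eta\|_{10/3}^3$.

For the single solitons, we apply Lemma 2 with trivial $\mathcal G$. For the complexes, $W$ commutes with the mirrors by construction, and the dimer eigenvectors are even or odd. Each band amplitude then has definite parities, so the lemma applies with the mirror group.

*Step 4: closing the estimates.* On $0\le\tau\le T$, put
$$M=\|\eta\|_{L^\infty\ell^2}+\|\eta\|_{L^3\ell^{10/3}},\qquad M_{\rm loc}=\|\lambda\|_{L^s}.$$
Estimates (9) and (8), summed over the bands, give

$$M_{\rm loc}\lesssim\delta+\frac{M^3}\varepsilon+(\varepsilon+M)M_{\rm loc},\qquad M\lesssim\delta+\frac{M^3}\varepsilon+M_{\rm loc}.\tag{25}$$

As long as $M$ is at most a small multiple of $\sqrt\varepsilon$, these imply $M+M_{\rm loc}\lesssim\delta$. By (23), and because $s<2$,

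$$\int|\alpha|\,dz\lesssim\int\lambda^2\,d\tau\lesssim M^{2-s}M_{\rm loc}^{\,s}\lesssim\delta^2.\tag{26}$$

The flow (15) preserves $\mu$ and $|\zeta|$, so (26) bounds their total variations. For small $c$, a continuity argument extends the decomposition and all these bounds to $T=\infty$. This proves (16) and the convergence of $\mu$ and $|\zeta|$.

Finally, apply (8) with zero initial data on $[\tau_1,\tau_2]$. It gives
$$\|e^{i\tau_2\Lambda}u(\tau_2)-e^{i\tau_1\Lambda}u(\tau_1)\|_2\lesssim\|\lambda\|_{L^s(\tau_1,\infty)}+\varepsilon^{-1}\int_{\tau_1}^\infty\|\eta\|^3_{10/3}\,d\tau.$$
The right side tends to zero as $\tau_1\to\infty$. Hence $e^{izH}\eta(z)$ converges in $\ell^2$, which is (17). ∎

### C. Other perturbations

*Proof of (iii).* For general data in the trimer lattice we again use the decomposition (21). Now (22) holds only for the even part of $\eta_0$.

The odd part lives on the sites $(\pm1,0)$, where $g=2\varepsilon^2$. Estimates (23) and (24) therefore remain valid. For the same reason, the odd component of $F_0$ is $O(\varepsilon^2\lambda+\varepsilon\lambda^2)$.

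The two outer bands have even cell eigenvectors. For them $|u_0|\lesssim\varepsilon\lambda$, and (9) applies as before. The middle band has an odd cell eigenvector. For it, $|f_x|\lesssim(\varepsilon+\lambda)\lambda e^{-2|x|}$ at every $x$, including $x=0$, and we use (10).

We recover (25) with $\varepsilon+M$ replaced by $(\varepsilon+M)\ln(2+T)$. The continuity argument then gives $M+M_{\rm loc}\lesssim\delta$ and (26), as long as $(\varepsilon+\delta)\ln(2+T)$ is small. ∎

## IV. CONCLUSION

We have proved that finite-amplitude gap solitons of deeply modulated 2D Kerr lattices can be stable for all propagation distances. A perturbed soliton sheds a free wave and approaches an exact breather, which may have zero vibration amplitude. At any modulation depth, breathers accumulate at every real nondegenerate gap soliton with $\mu\ge0$. Relaxation to a stationary soliton therefore cannot hold for all nearby data in $\ell^2$.

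The results have limits. Theorem 2 needs small $\varepsilon$, with a threshold that is not explicit, and perturbations that are small in $\ell^q$. For all modes except the single dimer soliton, stability for all distances is proved only within a mirror-symmetry class.

At the parameters used in the simulations of Ref. [1], only Theorem 1 applies, and we have not verified its nondegeneracy condition for the computed profiles. The cells of that lattice have many more degrees of freedom, whose combination frequencies may resonate with the bands. Nonlinear stability there remains open.
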